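\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a_M}
\newcommand{\fj}{\mathfrak j}
\newcommand{\IC}{I_{\mathcal C(M)}}
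\newcommand{\Il}{I_M^{\mathrm{lift}}}
\newcommand{\Is}{I_M^{\mathrm{scene}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rel}{Rel}

\title{Paving Matroids with Points of Arbitrary Degree:\\ Defining Equations and the Range of the Lifting Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Liwski and Mohammadi proved that circuit and lifting polynomials cut out the variety of a paving matroid whose points have degree at most two. We determine all degree sequences that guarantee this conclusion. In rank $n$, if $k_1\ge k_2\ge\cdots$ are the degrees larger than two, the condition is $k_j\le n-j$. Under this condition, and under a weaker one that allows arbitrarily many points of high degree, explicit determinants generate the matroid ideal without a radical, and the variety has rational singularities. For every paving matroid, the same determinants describe the ideal after a saturation involving only the points of degree greater than two. Finally, we show that deciding whether circuit and lifting polynomials suffice for a given matroid is coNP-hard, and that one point of high degree can force equations of exponential degree.
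\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the ideal $I_M$ of the matroid variety $V_M$, the Zariski closure of the set of realizations in $\CC^n$ of a matroid $M$ of rank $n\ge3$. We take $M$ to be $n$-paving, meaning that any $n-1$ points are independent. Such a matroid is determined by its dependent hyperplanes, and the \emph{degree} of a point is the number of these that contain it.

The circuit ideal $\IC$ is in general smaller than $I_M$. Liwski and Mohammadi constructed a second ideal $\Il\subseteq I_M$ and proved in \cite[Theorem~1.3]{LM} that
\begin{equation}\label{eq:LM}
I_M=\sqrt{\IC+\Il}
\end{equation}
whenever all degrees are at most two. Three concurrent lines show that some hypothesis is needed.

\medskip\noindent{\bf Our contributions.}
We address the following question.

\begin{question}
Which degrees guarantee \eqref{eq:LM}, and what remains of it for an arbitrary paving matroid?
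\end{question}

In Section~\ref{sec:scene} we replace $\Il$ by an ideal $\Is$ of minors of matrices with linear entries. The two ideals have the same zeros on the circuit variety. The first part of the question has a complete answer.

\begin{theorem}[Theorems~\ref{thm:adm} and~\ref{thm:sharp}]\label{thm:A}
Let $k_1\ge\cdots\ge k_r\ge3$. Equality \eqref{eq:LM} holds for every $n$-paving matroid whose points of degree greater than two have degrees $k_1,\dots,k_r$ if and only if
\[
k_j\le n-j\qquad\text{for all } j.
\]
In this case
\[
I_M=\IC+\Is,
\]
and $V_M$ is irreducible with rational singularities, hence normal and Cohen--Macaulay.
\end{theorem}

The hypothesis of \cite{LM} is the case $r=0$. The positive statements are proved for the larger class of \emph{admissible} matroids, where the inequalities are imposed on one block of hyperplanes at a time. For each $n\ge4$, these can have arbitrarily many points of each degree up to $n-1$.

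In Section~\ref{sec:all} we drop all hypotheses on the degrees. Let $Q$ be the set of points of degree greater than two. Let $I_Q$ be generated by the elements of $I_M$ that involve only the points of $Q$, and let $J_Q$ be the basis ideal of $M|Q$.

\begin{theorem}[Theorem~\ref{thm:all}]\label{thm:B}
Every $n$-paving matroid satisfies
\[
I_M=\bigl(\IC+\Is+I_Q\bigr):J_Q^{\infty}.
\]
If $M$ is realizable and no dependent hyperplane contains $n$ points of $Q$, then $I_Q=0$.
\end{theorem}

Theorem~\ref{thm:A} classifies degree sequences rather than individual matroids, and Theorem~\ref{thm:B} still involves $I_Q$ and a saturation. In Section~\ref{sec:ex} we classify the individual matroids in rank three, and show that in general there are obstructions to doing better.

\begin{theorem}\label{thm:C}
The following statements hold.
\begin{itemize}
\item In rank three, \eqref{eq:LM} holds if and only if all degrees are at most two. \hfill{\rm(Theorem~\ref{thm:rank3})}
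\item With the rank as part of the input, deciding \eqref{eq:LM} is coNP-hard, even if all degrees are at most three. \hfill{\rm(Theorem~\ref{thm:hard})}
\item For $n\ge5$, there is a realizable $n$-paving matroid on fewer than $3n^2$ points, with $|Q|=1$, whose variety is not cut out by polynomials of degree less than $2^{n-2}$. \hfill{\rm(Theorem~\ref{thm:exp})}
\end{itemize}
\end{theorem}

\noindent We do not classify the individual matroids satisfying \eqref{eq:LM} in a fixed rank $n\ge4$.

\medskip\noindent{\bf Related work.}
The lifting method was developed in rank three in \cite{CMM} and in all ranks in \cite{LM}. For degrees at most two, the components of the circuit variety were found in \cite{Liw}. Points of higher degree have been treated in rank three, up to radical and by adding Grassmann--Cayley polynomials \cite{STW}, for forests \cite{LM2} and for cactus, Pascal and Pappus configurations \cite{LMV}. The general saturation formula of \cite{CGMM} uses all bases of $M$, whereas Theorem~\ref{thm:B} uses only those of $M|Q$. Rational singularities are known for positroid varieties \cite{KLS} and matrix orbit closures \cite{BF}.

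The linear systems defining $\Is$ come from scene analysis \cite{Whi}, whose relation to liftability is studied in \cite{DLLM}. For $n=3$ their determinants are essentially Martin's tree polynomials \cite{Mar}. Our proofs apply the geometric technique of Kempf and Weyman \cite{Wey} on the Fulton--MacPherson space \cite{FM}, with bundles that resemble the tautological bundles of matroids \cite{BEST,Eur}. The bilinear systems of Section~\ref{sec:adm} generalize Lov\'asz--Saks--Schrijver ideals of bipartite graphs \cite{CW}.

\medskip\noindent{\bf Outline.}
Section~\ref{sec:pre} fixes notation and constructs the bundles. Section~\ref{sec:scene} introduces scene polynomials and extracts them from a Koszul complex. Sections~\ref{sec:adm} and~\ref{sec:all} treat admissible and arbitrary paving matroids. Section~\ref{sec:ex} contains the examples that prove sharpness.

\section{Preliminaries}\label{sec:pre}

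\subsection{Paving matroids and lifting polynomials}

Let $V=\CC^n$ with $n\ge3$. Throughout, $M$ is an $n$-paving matroid with point set $\cP$, and $\cL$ is its set of \emph{dependent hyperplanes}, the flats of rank $n-1$ with at least $n$ points. Two of them share at most $n-2$ points. Conversely, a family of two or more sets of size at least $n$ with this property defines an $n$-paving matroid \cite[Proposition~2.1.24]{Oxl}. Put $\cL_p=\{l\in\cL:p\in l\}$.

Let $X$ be an $n\times|\cP|$ matrix of indeterminates with columns $x_p$, and let $R=\CC[X]$. For $\gamma\in V^{\cP}$ and $F\subseteq\cP$, write $\gamma_F$ for the span of the $\gamma_p$ with $p\in F$. The ideal $\IC$ is generated by the $n$-minors of $X$ whose columns lie in a common dependent hyperplane. Its zero set is $V_{\mathcal C(M)}$. The realization space $\Gamma_M$ is the open subset of $V_{\mathcal C(M)}$ on which every basis is independent, and $V_M=\overline{\Gamma_M}$.

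For a restriction $N$ of $M$ of rank $n$ and $q\in V$, the \emph{liftability matrix} $\mathcal M_q(N)$ of \cite{LM} has one column for each point of $N$ and one row for each circuit $\{p_1,\dots,p_n\}$. This row has entry $(-1)^{i-1}\det(x_{p_1},\dots,\widehat{x_{p_i}},\dots,x_{p_n},q)$ in column $p_i$, and zeros elsewhere. The $(|N|-n+1)$-minors of all these matrices generate $\Il$. At $\gamma\in V_{\mathcal C(M)}$, multilinearity gives
\begin{equation}\label{eq:ker}
\ker\mathcal M_q(N)=\{z\in\CC^N:(\gamma_p+z_pq)_{p\in N}\in V_{\mathcal C(N)}\}.
\end{equation}
Thus $\Il$ vanishes at $\gamma$ exactly when all these spaces have dimension at least $n$.

\subsection{The Fulton--MacPherson compactification}

Let $\PP$ be the space of lines in $V^*$, that is, of hyperplanes in $V$. Let $\cA\subset V^*\otimes\cO$ be its tautological line bundle and $\cU$ the quotient, so that $T_\PP=\cA^{-1}\otimes\cU$. Fix a finite set $L$. A subscript $l\in L$ denotes pullback from the $l$-th factor of $\PP^L$. For $S\subseteq L$ with $|S|\ge2$, let $Y_S$ be the blow-up of $\PP^S$ along the small diagonal, whose codimension is
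\[
c_S=(n-1)(|S|-1).
\]
Let $W_L$ be the closure in $\PP^L\times\prod_SY_S$ of the space of configurations of distinct points. We use the following facts from \cite{FM}.
\begin{itemize}
\item $W_L$ is smooth. Its boundary is a simple normal crossings divisor with components $D_S$, where $D_S$ is the strict transform of the exceptional divisor of $Y_S\times\PP^{L\setminus S}$.
\item A family of divisors $D_S$ has a common point if and only if the sets $S$ are \emph{nested}, that is, pairwise disjoint or comparable.
\item The exceptional divisor of $Y_S$ pulls back to $E_S=\sum_{T\supseteq S}D_T$.
\end{itemize}

\begin{setup}\label{setup}
Fix $w\in W_L$ and a vector $q\in V$ on none of the hyperplanes given by $w$. Near $w$, let $e_l$ be the section of $\cA_l$ whose image $h_l\in V^*$ satisfies $h_l(q)=1$. Let $\cN=\{T:w\in D_T\}$, and let $\tau_T$ be a local equation of $D_T$. For $l\ne l'$ put
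\[
\epsilon_{ll'}=\prod_{T\in\cN,\ T\ni l,l'}\tau_T,\qquad
e_{ll'}=\frac{e_l-e_{l'}}{\epsilon_{ll'}},\qquad
h_{ll'}=\frac{h_l-h_{l'}}{\epsilon_{ll'}}.
\]
By the last fact above, $h_{ll'}$ is regular and nowhere zero, with values in $q^\perp\subset V^*$.
\end{setup}

For $F\subseteq L$, let $\cA_F$ be the sheaf of rational sections of $\bigoplus_{l\in F}\cA_l$ generated locally by the $e_l$ and $e_{ll'}$ with $l,l'\in F$. A change of $q$ multiplies the $e_l$ by units $v_l$ such that $\epsilon_{ll'}$ divides $v_l-v_{l'}$, so $\cA_F$ is well defined. Summation gives a map $\eta:\cA_F\to V^*\otimes\cO$ with $\eta(e_l)=h_l$ and $\eta(e_{ll'})=h_{ll'}$. It is injective on every fibre when $|F|\le2$. Locally we put $\sigma(a)=\eta(a)(q)$, so that $\sigma(e_l)=1$ and $\sigma(e_{ll'})=0$.

\begin{lemma}\label{lem:basis}
The sheaf $\cA_F$ is a subbundle of $\cA_L$ of rank $|F|$. For any order on $F$, the initial segments give a filtration of $\cA_F$ whose quotient at $l$ is $\cA_l(\sum_TD_T)$, where $T$ runs over the sets that contain $l$ and an earlier element of $F$.
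\end{lemma}

\begin{proof}
The members of $\cN$ containing $l$ form a chain. So if $l$ is not first in $F$, there is an earlier $l^-\in F$ lying in every member of this chain that contains an earlier element of $F$. Put $b_l=e_{ll^-}$, and put $b_l=e_l$ for the first element. The edges $ll^-$ form a tree on $F$ in which $T\cap F$ is connected for each $T\in\cN$. Hence $\epsilon_{ll'}$ divides $\epsilon_f$ for every edge $f$ on the path from $l$ to $l'$, and the $b_l$ form a local basis of $\cA_F$. Projection to $\cA_l$ identifies the quotients. Ordering $L$ with $F$ first shows that $\cA_F$ is a subbundle.
\end{proof}

On the product of a neighbourhood of $w$ with the torus $(\CC^*)^{\cN}$, with coordinates $\lambda_T$, replace each $\tau_T$ by $\lambda_T\tau_T$, and trivialize $\cA_L$ by the resulting basis $b_l$. Then $\eta$ takes values in the affine space
\[
\mathsf H=\{\eta\in\Hom(\CC^L,V^*):\eta(a)(q)=\sigma(a)\text{ for all }a\}.
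\]

\begin{lemma}\label{lem:chart}
The map $(\tau,\eta)$ from this product to $\CC^{\cN}\times\mathsf H$ is \'etale. The subspaces $\cA_F\subseteq\CC^L$ depend only on $\tau$.
\end{lemma}

\begin{proof}
The formulas $h_l=h_{l^-}+\epsilon_{ll^-}\eta(b_l)$ define a map $(\tau,\eta)\mapsto(\tau,(h_l))$. Its Jacobian is $\pm\prod_T\tau_T^{c_T}$, because $T$ contains $|T|-1$ edges of the tree. The Jacobian of $W_L\to\PP^L$ is a unit times $\prod_T\tau_T^{c_T-1}$, and differentiating in the $\lambda_T$ contributes a unit times $\prod_T\tau_T$. By the chain rule, the Jacobian of $(\tau,\eta)$ is a unit. The coordinates of $e_l$ and $e_{ll'}$ in the basis are zero or signed monomials in $\tau$, which gives the second assertion.
\end{proof}

A \emph{cluster} at $w$ is a member of $\cN$ or a singleton. Distinct clusters are \emph{siblings} if they are strictly contained in the same members of $\cN$. For a cluster $C$, define
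\[
\chi_C\Bigl(\sum_lf_le_l\Bigr)=\Bigl(\prod_{T\in\cN,\ T\supsetneq C}\tau_T\Bigr)\sum_{l\in C}f_l .
\]
This functional is regular on $\cA_L$, and it vanishes on $\cA_F$ if $F\cap C=\emptyset$. At $w$, its value on $e_{ll'}$ is $1$ if $l\in C$ and $l'$ lies in a sibling of $C$, is $-1$ in the reverse situation, and is $0$ otherwise.

\begin{lemma}\label{lem:chi}
Order $L$, and let $C(l)$ be the largest cluster whose first element is $l$. Then the $\chi_{C(l)}$ form a basis of the dual of $\cA_L|_w$.
\end{lemma}

\begin{proof}
We have $\chi_{C(l)}(b_l)=1$, and $\chi_{C(l)}(b_{l'})=0$ for $l'<l$.
\end{proof}

\section{Computing scene polynomials}\label{sec:scene}

No assumption on the degrees is made in this section.

\subsection{Relation with lifting polynomials}

\begin{definition}[Scene polynomials]
For $S\subseteq\cL$ with $|S|\ge2$ and $0\ne q\in V$, consider the system
\begin{equation}\label{eq:scene}
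(g_l-g_{l'})(x_p)=0\qquad(l,l'\in S,\ p\in l\cap l')
\end{equation}
in unknown forms $g_l\in q^\perp$. A solution is \emph{trivial} if all $g_l$ are equal. Modulo trivial solutions there are $c_S$ unknowns. The resulting coefficient matrix is the \emph{scene matrix} $\mathcal S_q(S)$, and its $c_S$-minors are \emph{scene polynomials}. These generate the $\mathrm{GL}(V)$-stable ideal $\Is$. We write
\[
\fa=\IC+\Is.
\]
\end{definition}

For a finite generating set, take $q=(q_1,\dots,q_{n-1},1)$ with indeterminate $q_i$, use the forms $v\mapsto v_i-q_iv_n$ as a basis of $q^\perp$, and extract the coefficients of the minors with respect to the $q_i$.

\begin{lemma}\label{lem:compare}
If $\gamma$ admits pairwise distinct hyperplanes $H_l\supseteq\gamma_l$, then $\gamma\in V(\fa)$. In particular, $\fa\subseteq I_M$. Moreover, $V(\fa)=V(\IC+\Il)$.
\end{lemma}

\begin{proof}
Fix $\gamma\in V_{\mathcal C(M)}$. By continuity it suffices to consider general $q$. Suppose there are hyperplanes $\ker h_l\supseteq\gamma_l$, for $l\in S$, that are not all equal. Normalize $h_l(q)=1$ and fix $l_0\in S$. Then $g_l=h_l-h_{l_0}$ is a nontrivial solution of \eqref{eq:scene}. This proves the first two assertions.

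Suppose that $\Il$ vanishes at $\gamma$, and fix $S$. By the above, we may assume that all $\gamma_l$ with $l\in S$ equal one hyperplane $H$. Let $N=M|\bigcup_{l\in S}l$. The space \eqref{eq:ker} has dimension at least $n$, so it contains a vector $z$ that is not a linear function of $\gamma_p\in H$. On each $l\in S$ the lifted vectors span a hyperplane, so $z_p=g_l(\gamma_p)$ there for some $g_l\in q^\perp\cong H^*$. These $g_l$ form a nontrivial solution.

Conversely, let $\gamma\in V(\fa)$ and fix $N$. The space \eqref{eq:ker} contains all linear functions of $\gamma_p$, and it equals $\CC^N$ if $\dim\gamma_N\le n-2$. So we may assume that $\gamma_N$ is a hyperplane $H$, and we need one nonlinear element. Put $S=\{l:\gamma_{l\cap N}=H\}$. Any $z$ that is linear on each $l\cap N$ with $l\in S$ lies in \eqref{eq:ker}. This settles the case $S=\emptyset$. If $S=\{l\}$, take the indicator function of a point of $N\setminus l$. If $|S|\ge2$, take a nontrivial solution of \eqref{eq:scene}, and put $z_p=g_l(\gamma_p)$ for $p\in l\in S$ and $z_p=0$ elsewhere.
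\end{proof}

\subsection{A vanishing lemma}

\begin{definition}[Standard line bundle]
Let $t_l\ge0$ for $l\in L$, and put $t(T)=\sum_{l\in T}t_l$. Let $a_T$ be integers such that
\[
a_T=0\ \text{ if }|T|\le1,\qquad 0\le a_T\le t(T),\qquad a_{T\cup T'}\ge a_T+a_{T'}\ \text{ if }T\cap T'=\emptyset .
\]
Put $\cE_0=\bigotimes_l\cA_l^{t_l}$. We call $\cE=\cE_0(\sum_Ta_TD_T)$ a \emph{standard} line bundle on $W_L$ of \emph{weight} $t=t(L)$.
\end{definition}

\begin{lemma}\label{lem:van}
Let $\cE$ be standard of weight $t$.
\begin{enumerate}
\item[\rm(i)] $H^j(\cE)=0$ for $j\ge\max(t,1)$.
\item[\rm(ii)] If $t\ge1$, then $H^{t-1}(\cE)$ is spanned by the images of $H^{t-1}(\cE_0)$ and of the spaces $H^{t-1}(\cE_0(tE_S))$ with $a_S=c_S=t$. The first of these is zero unless $t=t_l=n$ for some $l$.
\item[\rm(iii)] If $t\ne n$, then $H^{t-1}(\cE)$ is a sum of Schur modules $\mathbb S_\mu V^*$, where $\mu$ has at most $n-1$ rows.
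\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|L|$ and then on $\sum_Ta_T$. Recall that pullback along a birational morphism of smooth projective varieties preserves the cohomology of vector bundles.

If all $a_T$ vanish, we may compute on $\PP^L$. There is cohomology only if each nonzero $t_l$ is at least $n$, and it then lies in degree $(n-1)\#\{l:t_l>0\}$. All three claims follow.

Otherwise, let $S$ be minimal with $a:=a_S>0$, and put $c=c_S$. Then $\cE(-D_S)$ is standard of weight $t$, and we have the exact sequence
\begin{equation}\label{eq:ses}
0\to\cE(-D_S)\to\cE\to\cE|_{D_S}\to0 .
\end{equation}
Fix $o\in S$, put $L'=(L\setminus S)\cup\{o\}$, and let $f:W_L\to W_{L'}$ be the forgetful map. From $f^*E_T=E_T$ for $T\subseteq L'$ we get $f^*D_T=\sum_{T'\cap L'=T}D_{T'}$. By nestedness, only one summand meets $D_S$. It is $D_{T\cup S}$ if $o\in T$, and $D_T$ otherwise.

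The exceptional divisor of $Y_S$ is the bundle $\PP(T_\PP^{\oplus(|S|-1)})$ of lines, and there is a birational morphism
\[
\phi:D_S\to W_{L'}\times_\PP\PP\bigl(T_\PP^{\oplus(|S|-1)}\bigr)
\qquad\text{with}\qquad \cO(E_S)|_{D_S}=\phi^*\cO(-1).
\]
Define $\cE'$ on $W_{L'}$ by replacing $t_o$ with $t(S)-a$, and $a_T$ with $a_{T\cup S}-a$ whenever $o\in T$. It is standard of weight $t-a$, and
$\cE|_{D_S}=\phi^*(\cE'\otimes\cA_o^a\otimes\cO(-a))$.
By the projective bundle formula, $\cE|_{D_S}$ has no cohomology if $a<c$. For $a\ge c$ we get
\[
H^j(\cE|_{D_S})=H^{j-c+1}(W_{L'},\cE'\otimes\mathcal F),\qquad
\mathcal F=(\det\cU_o)^{|S|-1}\otimes\Sym^{a-c}\bigl(\cU_o^{\oplus(|S|-1)}\bigr).
\]
The bundle $\mathcal F$ is a summand of a sum of copies of $\cU_o^{\otimes a}$. The latter has a left resolution whose $i$-th term is a sum of copies of $\cA_o^i$. Since $\cE'\otimes\cA_o^i$ is standard of weight $t-a+i$, induction gives
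\[
H^j(\cE|_{D_S})=0\qquad\text{for }j\ge c-1+\max(t-a,1).
\]
So this group vanishes for $j\ge t-1$, except when $a=c=t$ and $j=t-1$. With \eqref{eq:ses}, this proves (i), and also the inductive step for (ii) and (iii) outside the exceptional case.

If $a=c=t$, then $\cE'$ is trivial and $H^{t-1}(\cE|_{D_S})=H^0(\PP,(\det\cU)^{|S|-1})$. This is the Schur module with $n-1$ rows of length $|S|-1$, which gives (iii). Furthermore, $\cE_S=\cE_0(tE_S)$ is contained in $\cE$ and coincides with it near $D_S$. By (i) we have $H^t(\cE_S(-D_S))=0$. Hence $H^{t-1}(\cE_S)$ maps onto $H^{t-1}(\cE|_{D_S})$, which gives (ii).
\end{proof}

\subsection{The Koszul complex}

Fix a partition of $\cL$ into \emph{blocks} $B$, and put
\[
W=\prod_BW_B,\qquad \xi_p=\bigoplus_B\cA_{\cL_p\cap B},\qquad \xi=\bigoplus_{p\in\cP}\xi_p .
\]
Map $\xi$ to $R_1\otimes\cO_W$ by sending $a\in\xi_p$ to the linear form $\eta(a)(x_p)$. Let $Z\subseteq W\times V^{\cP}$ be the zero scheme. Let $K(\xi)=\bigwedge^\bullet\xi\otimes R$ be the Koszul complex, with $\bigwedge^t\xi$ in cohomological degree $-t$. Off the boundary, $Z$ is defined by $h_l(\gamma_p)=0$ for $p\in l$. In particular, the image of $Z$ in $V^{\cP}$ contains $\Gamma_M$. It is contained in $V_{\mathcal C(M)}$.

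\begin{theorem}\label{thm:koszul}
We have $\HH^i(W,K(\xi))=0$ for $i>0$. The natural map $R\to\HH^0(W,K(\xi))$ is surjective, and its kernel $\fj$ is contained in $\fa$.
\end{theorem}

\begin{proof}
{\bf Step 1.} Let $\zeta$ be a vector bundle on a smooth projective rational variety, with a map to $R_1\otimes\cO$. Call $\zeta$ \emph{regular} if $H^j(\bigwedge^t\zeta)=0$ for $j\ge t\ge1$. Let $K_{\le t}$ be the subcomplex of $K(\zeta)$ formed by the exterior powers up to $t$. If $\zeta$ is regular, the long exact sequences show inductively that $\HH^{>0}(K_{\le t})=0$ and $\HH^0(K_{\le t})=R/\fj_t(\zeta)$. Here $\fj_0(\zeta)=0$, and $\fj_t(\zeta)/\fj_{t-1}(\zeta)$ is generated by the image of a connecting map
\[
\partial_t:H^{t-1}\bigl(\textstyle\bigwedge^t\zeta\bigr)\to R/\fj_{t-1}(\zeta),
\]
which is natural in $\zeta$. The ideal $\fj(\zeta)=\bigcup_t\fj_t(\zeta)$ vanishes on the image of the zero scheme of $\zeta$.

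A \v Cech complex of $K(\zeta)$ is a bounded complex of free $R$-modules without cohomology in positive degrees. This property is preserved by base change and by tensor products over $R$, and $\HH^0$ commutes with both. By the K\"unneth formula, it is therefore enough to treat the summand of $\xi$ coming from one block $B$, on $W_B$. We again call it $\xi$.

\medskip\noindent{\bf Step 2.}
Order $B$. By Lemma~\ref{lem:basis}, $\bigwedge^t\xi$ is filtered by line bundles indexed by the sets $I$ of $t$ incidences $(p,l)$ with $p\in l\in B$. For such a set, $t_l$ counts the incidences of $I$ at $l$, and
\[
a_T=\#\{(p,l)\in I: T\text{ contains $l$ and an earlier element of }\cL_p\cap B\}.
\]
These line bundles are standard of weight $t$, so $\xi$ is regular by Lemma~\ref{lem:van}(i).

For $\emptyset\ne S\subseteq B$, define a subsheaf $\zeta_S\subseteq\xi$ as follows. Its summand at $p$ is generated by the $e_l$ and the $(e_l-e_{l'})/\epsilon_S$, for $l$ and $l'\ne l$ in $\cL_p\cap S$, where $\epsilon_S$ is a local equation of $E_S$. It is locally free, and for $|S|\ge2$ it is pulled back from $Y_S$. It has a compatible filtration. The quotient at $(p,l)$ is $0$ if $l\notin S$, is $\cA_l$ if $l$ is first in $\cL_p\cap S$, and is $\cA_l(E_S)$ otherwise. So $\zeta_S$ is regular too.

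If $I$ has $a_S=t$, the corresponding quotient of $\bigwedge^t\zeta_S$ is $\cE_0(tE_S)$. If $I$ has $t_l=t$, that of $\bigwedge^t\zeta_{\{l\}}$ is $\cE_0$. By Lemma~\ref{lem:van}(ii), the filtered map
\[
\bigoplus_{|S|=1\ \text{or}\ c_S=t}\textstyle\bigwedge^t\zeta_S\longrightarrow\bigwedge^t\xi
\]
is surjective on $H^{t-1}$ of each quotient. All quotients have $H^t=0$, so the map is surjective on $H^{t-1}$. We now prove $\fj_t(\xi)\subseteq\fa$ by induction on $t$. Since $\fj_{t-1}(\zeta_S)\subseteq\fj_{t-1}(\xi)$, it suffices to show that the image of $\partial_t$ for each of these $\zeta_S$ is represented by elements of $\fa$.

\medskip\noindent{\bf Step 3.}
If $S=\{l\}$, then $\fj(\zeta_S)$ vanishes wherever $\dim\gamma_l<n$. The maximal minors of a generic matrix generate a prime ideal, so $\fj(\zeta_S)\subseteq\IC$.

Now let $c_S=t$. Then $t\ne n$, because $n-1$ does not divide $n$. By complete reducibility and Lemma~\ref{lem:van}(iii), the image of $\partial_t$ lifts to a $\mathrm{GL}(V)$-submodule of $\fj(\zeta_S)$ whose summands have at most $n-1$ rows. Its highest weight vectors do not involve the last row of $X$. So it suffices to show that every $F\in\fj(\zeta_S)$ not involving this row lies in $\Is$.

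Take $q=(0,\dots,0,1)$, and let $R'$ be the quotient of $R$ by the last row. Work on $Y_S$, and restrict to the fibre $\Phi\cong\PP^{t-1}$ of the exceptional divisor over the last coordinate form. Its homogeneous coordinates are the unknowns of \eqref{eq:scene}. On $\Phi$, the sections $e_l$ in the summand at $p$ coincide, and they map to zero in $R'$. The quotient of $\zeta_S|_\Phi$ by these sections is a sum of copies of $\cO_\Phi(-1)$, and it maps to $R'$ through the equations \eqref{eq:scene}. By naturality, $F$ vanishes in $\HH^0$ of the Koszul complex of these equations on $\Phi$.

This last complex is a base change of the Koszul complex of a generic system of linear equations in $t$ unknowns. For the generic system, Step~1 applies, and the ideal vanishes on all matrices of rank less than $t$. It therefore lies in the ideal of $t$-minors. By base change, $F$ lies in the ideal of $t$-minors of $\mathcal S_q(S)$.
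\end{proof}

\begin{proposition}\label{prop:crit}
Suppose that $Z$ is integral of codimension $\rk\xi$. Then $M$ is realizable, and $I_M=\fa$ is prime. If $Z$ has rational singularities, then so does $V_M$.
\end{proposition}

\begin{proof}
Let $I$ be a basis of $M$. Assign a basis of $V$ to $I$ and zero to all other points. Each $l\in\cL$ contains at most $n-1$ points of $I$, and no two contain the same $n-1$ points. So there are pairwise distinct hyperplanes $H_l\supseteq\gamma_l$, and we obtain a point of $Z$ at which $I$ is independent. Since $Z$ is irreducible, a dense open subset of it maps into $\Gamma_M$. The projection $\rho:Z\to V^{\cP}$ therefore has image $V_M$. It is birational onto $V_M$, since a realization determines its hyperplanes and these are distinct.

The Koszul complex resolves $\cO_Z$. Theorem~\ref{thm:koszul} then gives $H^0(\cO_Z)=R/\fj$ and $H^{>0}(\cO_Z)=0$. Thus $I_M=\fj\subseteq\fa\subseteq I_M$ and $\mathbf R\rho_*\cO_Z=\cO_{V_M}$. Composing $\rho$ with a resolution of $Z$ proves the last assertion.
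\end{proof}

\section{Admissible paving matroids}\label{sec:adm}

\begin{definition}[Admissible matroid]
Let $\cL=B_1\sqcup\dots\sqcup B_s$ be an ordered partition. A point is \emph{special} if it has degree at least three or lies on hyperplanes from two blocks. A special point is \emph{attached} to $B_i$ if it lies on a hyperplane of $B_i$ and on at least two hyperplanes of $B_1\cup\dots\cup B_i$. We call $M$ \emph{admissible} if the partition can be chosen so that, for each $i$, the degrees $k_1\ge k_2\ge\cdots$ of the special points attached to $B_i$ satisfy $k_j\le n-j$.
\end{definition}

\begin{example}
With one block, this is the condition of Theorem~\ref{thm:A}. With singleton blocks, it covers every paving matroid whose point--hyperplane incidence graph is a forest and whose degrees are at most $n-1$. It also covers those in which all degrees are at most $k$ and each dependent hyperplane has at most $n-k$ points of degree greater than one. Points of degree two inside a block are never restricted.
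\end{example}

\subsection{A system of bilinear equations}

We use Musta\c t\u a's theorem \cite[Theorem~0.1]{Mus}: a complex variety that is a local complete intersection has rational singularities if and only if all its jet schemes are irreducible.

\begin{lemma}\label{lem:jets}
Let $0=F_0\subseteq\dots\subseteq F_s=A$ be a filtered vector space, let $A_1,\dots,A_m\subseteq A$ be nonzero subspaces of dimensions $d_1,\dots,d_m$, and let $\dim U=\nu$. Write $j\sim i$ if $A_j\cap F_i\ne A_j\cap F_{i-1}$. Suppose that
\[
\#\{j:j\sim i,\ d_j\ge d\}\le\max(\nu-d,0)\qquad\text{for all $i$ and $d\ge1$.}
\]
Then the scheme $Y\subseteq\Hom(A,U^*)\times U^m$ defined by $u(a)(y_j)=0$, for $a\in A_j$ and $1\le j\le m$, is an integral complete intersection of codimension $\sum_jd_j$ with rational singularities.
\end{lemma}

\begin{proof}
Each $j$ satisfies $j\sim i$ for some $i$, so $d_j<\nu$. Number the subspaces so that $d_1\le\dots\le d_m$. Let $\Lambda=\CC[z]/(z^N)$ with $N\ge1$. A subscript $\Lambda$ denotes extension of scalars, and all dimensions are taken over $\CC$.

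\medskip\noindent{\bf Claim.} For $r\ge1$, the set of $\omega\in\bigoplus_jA_{j,\Lambda}$ whose components generate a submodule of $A_\Lambda$ of dimension $r$ has dimension less than $\nu r$.

\medskip
For a submodule $\Omega$, put $g_i(\Omega)=\dim(\Omega\cap F_{i,\Lambda})/(\Omega\cap F_{i-1,\Lambda})$. These numbers are monotone in $\Omega$, and their sum is $\dim\Omega$. Let $\Omega_j$ be generated by $\omega_1,\dots,\omega_j$. Fix the numbers
\[
r_{ji}=g_i(\Omega_j)-g_i(\Omega_{j-1})\ge0,\qquad r_j=\sum_ir_{ji}.
\]
Then $z^{r_j}\omega_j\in\Omega_{j-1}\cap A_{j,\Lambda}$, and this intersection has dimension at most $\sum_{i:\,j\sim i}g_i(\Omega_{j-1})$. So, given the earlier components, $\omega_j$ lies in a space of dimension at most $r_jd_j+\sum_{i:\,j\sim i}g_i(\Omega_{j-1})$. Summing over $j$, the set with the given $r_{ji}$ has dimension at most
\[
\sum_{j,i}r_{ji}\bigl(d_j+\#\{j'>j:j'\sim i\}\bigr).
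\]
By hypothesis, each bracket is at most $\nu$, and it is at most $\nu-1$ if $j\sim i$. For the first $j$ with $\omega_j\ne0$ we have $\Omega_j\subseteq A_{j,\Lambda}$, so $r_{ji}>0$ for some $i$ with $j\sim i$. Since $\sum r_{ji}=r$, the claim follows.

\medskip
For $u\in\Hom(A,U^*)_\Lambda$, put $k(u)=\sum_j\dim\ker(u|_{A_{j,\Lambda}})$. The maps $u$ that kill a given submodule of dimension $r$ form a subspace of codimension $\nu r$. By the claim, the pairs $(u,\omega)$ with $\omega\ne0$ and all $u(\omega_j)=0$ form a set of smaller dimension than $\Hom(A,U^*)_\Lambda$. Hence, for $k\ge1$, the locus $k(u)=k$ has codimension greater than $k$.

A matrix over $\Lambda$ and its transpose have images of equal dimension. So the fibre of $Y(\Lambda)$ over $u$ is a vector space of dimension $N\sum_j(\nu-d_j)+k(u)$. The part of $Y(\Lambda)$ with $k(u)>0$ therefore has codimension greater than $N\sum_jd_j$, which is the number of equations, and it contains no component. The rest is a vector bundle over an irreducible variety. Thus all jet schemes of $Y$ are irreducible. The case $N=1$ shows that $Y$ is a generically smooth complete intersection, hence integral, and Musta\c t\u a's theorem applies.
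\end{proof}

\subsection{Generators of the matroid ideal}

\begin{theorem}\label{thm:adm}
Let $M$ be an admissible $n$-paving matroid. Then $M$ is realizable, $V_M$ is irreducible with rational singularities, and
\[
I_M=\IC+\Is=\sqrt{\IC+\Il}.
\]
\end{theorem}

\begin{proof}
Form $Z$ with the given partition, and let $Z'$ be defined in the same way using only the special points. For any other point, $\eta$ is injective on the fibres of $\xi_p$. So $Z$ is a vector bundle over $Z'$ of the expected rank.

Work in the product of the charts of Lemma~\ref{lem:chart}, with the same $q$ for all blocks. For a special point $p$, one equation $h_l(\gamma_p)=0$ determines $\gamma_p$ from its class $y_p$ in $U=V/\CC q$. The remaining equations are
\[
u(a)(y_p)=0\qquad\text{for }a\in A_p:=\xi_p\cap A,
\]
where $A=\ker\sigma\subset\CC^{\cL}$ and $u=\eta|_A\in\Hom(A,U^*)$. The map $(\tau,u)$ is smooth, and $A_p$ depends only on $\tau$. So, up to smooth morphisms, $Z'$ is locally the total space of a family of schemes $Y$ as in Lemma~\ref{lem:jets}, parametrized by $\tau$.

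Here $\nu=n-1$ and $d_p=|\cL_p|-1$. Take $F_i=A\cap\CC^{B_1\cup\dots\cup B_i}$. Then
\[
\dim(A_p\cap F_i)=\max\bigl(|\cL_p\cap(B_1\cup\dots\cup B_i)|-1,\,0\bigr),
\]
so $p\sim i$ exactly when $p$ is attached to $B_i$. Admissibility is thus the hypothesis of Lemma~\ref{lem:jets}. All fibres are complete intersections of the expected codimension, so the family is flat. By Elkik's theorem \cite{Elk}, a flat family over a smooth base whose fibres have rational singularities has a total space with rational singularities.

Hence $Z$ has codimension $\rk\xi$ and rational singularities. In particular, it is normal. It is connected, since scaling $\gamma$ joins each point to $W\times\{0\}$. So $Z$ is integral, and we conclude by Proposition~\ref{prop:crit} and Lemma~\ref{lem:compare}.
\end{proof}

\begin{remark}
The graph ideal of \cite[Theorem~1.5]{LM} lies between $\Il$ and $I_M$. So the circuit and graph polynomials also cut out $V_M$ for every admissible $M$.
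\end{remark}

\section{Paving matroids with points of arbitrary degree}\label{sec:all}

Let $M$ be any $n$-paving matroid, and let $Q$ be its set of points of degree greater than two. Let $\Gamma_Q\subseteq V^Q$ be the reduced space of realizations of $M|Q$. The ideal $I_Q$ is generated by $I_M\cap\CC[x_p:p\in Q]$. The ideal $J_Q$ is the product, over the bases of $M|Q$, of the ideals of maximal minors of the corresponding columns of $X$.

We use a single block, so $W=W_{\cL}$. For a reduced locally closed subvariety $\Sigma\subseteq\Gamma_Q$, put $Z_\Sigma=Z\times_{V^Q}\Sigma$. Call $l\in\cL$ \emph{large} if $|l\cap Q|\ge n$. For such $l$, let $\Rel_l$ be the bundle on $\Sigma$ whose fibre at $\delta$ is the space of linear relations among the $\delta_p$ with $p\in l\cap Q$. There is a map
\[
\kappa:=\bigoplus_{l\text{ large}}\cA_l\otimes\Rel_l\longrightarrow\xi,\qquad e_l\otimes(c_p)_p\longmapsto(c_pe_l)_p ,
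\]
whose image gives identically vanishing equations. The next lemma shows that there is no other redundancy.

\begin{lemma}\label{lem:smooth}
Near $Z_\Sigma$, the map $\kappa\to\xi$ is the inclusion of a subbundle. The scheme $Z_\Sigma$ is smooth over $\Sigma$, of codimension $\rk\xi-\rk\kappa$, and its nonempty fibres are irreducible.
\end{lemma}

\begin{proof}
Points outside $Q$ contribute a vector bundle, so we consider only the equations from $Q$. Fix a solution $(w,\delta)$ and use Setup~\ref{setup}. For a cluster $C$, let $Q_C=Q\cap\bigcup_{l\in C}l$. All $h_l$ with $l\in C$ agree at $w$, so the $\delta_p$ with $p\in Q_C$ lie in one hyperplane $H_C$, and $q\notin H_C$.

\medskip\noindent{\bf Claim.} If these vectors are dependent, then $Q_C\subseteq l_0$ for a large $l_0\in C$.

\medskip
In that case $Q_C$ is dependent of rank less than $n$ in $M$. Since $M$ is paving, $Q_C$ lies in a large hyperplane $l_0$, and its vectors span $H_C$. Suppose that $l_0\notin C$. The value of $h_{ll_0}$ at $w$ is the same for all $l\in C$, because $h_{ll_0}-h_{l'l_0}$ is divisible by $\tau_C$ for $l\ne l'$ in $C$. By the equations of $Z$, this nonzero form vanishes on $\delta_p$ for all $p\in Q_C$. It also vanishes on $q$, a contradiction.

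\medskip
Distinct large hyperplanes have distinct spans in $\delta$, so they lie in distinct maximal clusters. Order $\cL$ with the large hyperplanes first. Then $C(l)$ is a maximal cluster if $l$ is large, and it contains no large hyperplane otherwise.

In the chart of Lemma~\ref{lem:chart}, the equations are affine-linear in $\eta$. A relation among their linear parts is a tuple $\omega_p\in\xi_p|_w$ with
\[
\sum_{p\in Q}\omega_p\otimes\delta_p=0\qquad\text{in }\cA_{\cL}|_w\otimes V/\CC q .
\]
Applying $\chi_{C(l)}$ gives a linear relation among the $\delta_p$ with $p\in Q_{C(l)}$, since $H_{C(l)}$ injects into $V/\CC q$. By the claim, this relation lies in $\Rel_l$ if $l$ is large, and is zero otherwise. By Lemma~\ref{lem:chi}, we obtain an injection of the space of tuples $\omega$ into $\bigoplus_l\Rel_l$. The map $\kappa\to\xi$ is a right inverse to it. So $\kappa\to\xi$ is injective at $(w,\delta)$, and the equations from a complement of $\kappa$ have independent differentials in the directions of $\eta$.

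Hence, in the chart, $Z_\Sigma$ is smooth over $\Sigma\times\CC^{\cN}$ and has the stated codimension. In particular, the part off the boundary is dense in the fibre over $\delta$. That part is a vector bundle over an open subset of $\prod_l\PP(\delta_{l\cap Q}^\perp)$, so it is irreducible.
\end{proof}

\begin{theorem}\label{thm:all}
For every $n$-paving matroid $M$,
\[
I_M=\bigl(\IC+\Is+I_Q\bigr):J_Q^\infty .
\]
The zero set of $I_Q$ in $V^Q$ is a union of irreducible components of $\overline{\Gamma_Q}$. In particular, $I_Q=0$ if $M$ is realizable and has no large hyperplane.
\end{theorem}

\begin{proof}
The inclusion $\supseteq$ holds because $\fa+I_Q\subseteq I_M$ and $\Gamma_M\cap V(J_Q)=\emptyset$. For the converse, cover $V(I_Q)\setminus V(J_Q)\subseteq\Gamma_Q$ by affine open sets $\Sigma$ on which all $\Rel_l$ are free. Put $R_\Sigma=\cO(\Sigma)[x_p:p\notin Q]$. It suffices to prove that $I_MR_\Sigma\subseteq\fa R_\Sigma$.

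Following Tate \cite{Tat}, enlarge the Koszul complex $K$ over $R_\Sigma$ to the differential graded algebra $K'=K\otimes\Sym^\bullet\kappa$, with $\kappa$ in degree $-2$ and differential $\kappa\to\xi$. Off $Z_\Sigma$ it is exact, since $1$ is locally a boundary. Near $Z_\Sigma$ it is locally the tensor product of $K(\xi/\kappa)$ with $\bigwedge^\bullet\kappa\otimes\Sym^\bullet\kappa$, and the second factor is homotopy equivalent to $\cO$. By Lemma~\ref{lem:smooth}, $K'$ resolves $\cO_{Z_\Sigma}$.

The term $\bigwedge^t\xi\otimes\Sym^i\kappa$ lies in degree $-t-2i$, and it is filtered by standard line bundles of weight $t+i$. By Lemma~\ref{lem:van}(i), for $i\ge1$ it contributes to hypercohomology only in degrees at most $-i-1\le-2$. Theorem~\ref{thm:koszul} and base change now give
\[
H^0(\cO_{Z_\Sigma})=\HH^0(K')=\HH^0(K)=R_\Sigma/\fj R_\Sigma .
\]

Let $Z_\Sigma^\circ$ be the open subset on which $\gamma\in\Gamma_M$. Its image in $\Sigma$ is dense, by the definition of $I_Q$. Since $Z_\Sigma\to\Sigma$ is open with irreducible fibres, $Z_\Sigma^\circ$ is dense in $Z_\Sigma$. Also, $Z_\Sigma$ is reduced, being smooth over $\Sigma$. So $I_M$ maps to zero in $H^0(\cO_{Z_\Sigma})$, and $I_MR_\Sigma\subseteq\fj R_\Sigma\subseteq\fa R_\Sigma$.

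Finally, Lemma~\ref{lem:smooth} with $\Sigma=\Gamma_Q$ shows that the image of $\Gamma_M$ in $\Gamma_Q$ is open. Its closure is therefore a union of components. If there is no large hyperplane, then $\Gamma_Q$ is dense in $V^Q$.
\end{proof}

\begin{remark}\label{rem:set}
Together with Lemma~\ref{lem:compare}, this extends \eqref{eq:LM} to all paving matroids in the following form. If $\gamma$ agrees on $Q$ with some realization of $M$, then $\gamma\in V_M$ if and only if the circuit and lifting polynomials vanish at $\gamma$.
\end{remark}

\section{Examples and applications}\label{sec:ex}

\subsection{Optimality of the degree condition}

\begin{theorem}\label{thm:sharp}
Let $k_1\ge\dots\ge k_r\ge3$, with $k_j>n-j$ for some $j$. Then \eqref{eq:LM} fails for some realizable $n$-paving matroid whose points of degree greater than two have exactly these degrees.
\end{theorem}

\begin{proof}
Take the least such $j$. Then $j\le n-2$, and $k=n-j+1$ satisfies $k\le k_j$. Start with points $p_1,\dots,p_r$ and hyperplanes $l_1,\dots,l_k$, each containing $p_1,\dots,p_j$. Add hyperplanes containing exactly one $p_i$ until every $p_i$ has degree $k_i$. Give each hyperplane $n-1$ further points of degree one. This defines an $n$-paving matroid $M$.

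To realize $M$, choose general vectors for the $p_i$ and treat the hyperplanes one at a time. For each, choose a general hyperplane of $V$ through the at most $n-2$ vectors already assigned to it, and general vectors in it for its other points. That hyperplane contains no other earlier vector, so only the required dependencies arise.

Let $f_i\in V^*$ be the determinant with the $n-1$ points of degree one of $l_i$ as its first columns. On $\Gamma_M$, the forms $f_1,\dots,f_k$ vanish on $j$ independent vectors. They are therefore dependent on $V_M$. Now assign zero to all $p_i$ and general vectors to the other points. This $\gamma$ lies in $V(\IC+\Il)$ by Lemma~\ref{lem:compare}, but $f_1,\dots,f_k$ are independent at $\gamma$.
\end{proof}

In rank three, no individual matroid does better than its degree sequence.

\begin{theorem}\label{thm:rank3}
A $3$-paving matroid satisfies \eqref{eq:LM} if and only if all degrees are at most two.
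\end{theorem}

\begin{proof}
Sufficiency is \cite[Theorem~1.3]{LM}. Suppose that $p$ lies on three lines $l_1,l_2,l_3$, and choose distinct points $a_i,b_i\in l_i\setminus\{p\}$. A collinear triple among these six points has one point on each $l_i$. Encode it by the set of indices $i$ for which it uses $b_i$. Two such sets differ in at least two indices. So, after relabelling, the family of collinear triples is empty or appears in the following table.
\[
\begin{array}{c|ccccc}
\text{family}&\{\emptyset\}&\{\emptyset,123\}&\{\emptyset,12\}&\{\emptyset,12,13\}&\{\emptyset,12,13,23\}\\\hline
(\beta_1,\beta_2,\beta_3)&(2,2,2)&(2,2,\frac14)&(2,\frac12,3)&(2,\frac12,\frac12)&(-1,-1,-1)
\end{array}
\]
The points $(0,1,-s_1)$, $(-s_2,0,1)$ and $(1,-s_3,0)$ on the sides of the coordinate triangle are collinear exactly when $s_1s_2s_3=1$. Place $a_i$ at $s_i=1$ and $b_i$ at $s_i=\beta_i$, or use general parameters if the family is empty. This realizes the restriction of $M$ to the six points.

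Assign zero to all other points. Distinct lines of $M$ containing two of the six points then have distinct spans, and the remaining lines can be placed in further distinct planes. By Lemma~\ref{lem:compare}, $\gamma\in V(\IC+\Il)$. But the three lines $a_ib_i$ are not concurrent, so $\gamma\notin V_M$.
\end{proof}

\subsection{Points of degree three and graph colourings}

Let $G$ be a simple graph with $e\ge2$ edges, and put $n=4e-1\ge7$. We define an $n$-paving matroid $M_G$ with one dependent hyperplane for each vertex and each edge of $G$. For each edge $uv$, place four points on the three hyperplanes $u$, $v$ and $uv$. Add points of degree two until any two hyperplanes share exactly $n-2$ points, and add one point of degree one to each hyperplane. The size of $M_G$ is polynomial in that of $G$, and $Q$ consists of $n+1$ points of degree three.

\begin{theorem}\label{thm:hard}
The matroid $M_G$ satisfies \eqref{eq:LM} if and only if $G$ is not $3$-colourable. Consequently, deciding \eqref{eq:LM} from the rank and the list of dependent hyperplanes is coNP-hard.
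\end{theorem}

\begin{proof}
Write $M=M_G$ and use one block. Let $D=\dim W+n|\cP|-\rk\xi$ be the expected dimension of $Z$. Call $p\in Q$ \emph{degenerate} at $w$ if $\eta$ is not injective on $\xi_p|_w$. The kernel is then a line $\CC\omega_p\subset\ker\sigma$. Each degenerate point raises the dimension of the fibre of $Z$ over $w$ by one.

By Lemma~\ref{lem:chart}, the locus where some point is degenerate has codimension at least $n-2$. The locus where two of the $\omega_p$ are independent has codimension at least $2(n-1)-2>|Q|$, so the part of $Z$ over it has dimension less than $D$.

\medskip\noindent{\bf Claim.} If all $\omega_p$ at $w$ are proportional to one $\omega\ne0$, then there are three disjoint clusters, each meeting $\cL_p$ for every degenerate $p$.

\medskip
Call a cluster $C$ \emph{active} if $\chi_C(\omega)\ne0$. An active cluster meets each of these $\cL_p$, and one exists by Lemma~\ref{lem:chi}. The sum of the $\chi_C$ over a full family of siblings vanishes on $\ker\sigma$ at $w$, so each active cluster has an active sibling. Choose active siblings $C,C'$ strictly contained in as many members of $\cN$ as possible. If they were the only active clusters, then $\omega$ would be a multiple of $e_{ll'}$ with $l\in C$ and $l'\in C'$, contradicting $h_{ll'}\ne0$. So either they have a third active sibling, or there are two active siblings in another family. In the second case, one of those two is disjoint from $C\cup C'$. This proves the claim.

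\medskip\noindent{\bf Case 1.} Suppose that $G$ is not $3$-colourable. In the situation of the claim, the triple of some edge fails to meet all three clusters. So at most $4(e-1)=n-3$ points are degenerate. The part of $Z$ over the whole degenerate locus thus has dimension less than $D$, and the rest is a vector bundle of dimension $D$. Hence $Z$ is an irreducible and generically smooth local complete intersection, so it is integral. Proposition~\ref{prop:crit} and Lemma~\ref{lem:compare} give \eqref{eq:LM}.

\medskip\noindent{\bf Case 2.} Suppose that $G$ is $3$-colourable. Off the boundary all clusters are singletons, so in the situation of the claim at most $4\le n-3$ points are degenerate. The count of Case~1 then shows that $\dim V_M\le D$.

Extend a colouring to a partition $\cL=C_1\sqcup C_2\sqcup C_3$ such that each $\cL_p$ with $p\in Q$ meets all three classes. Consider the stratum of $W$ on which $\cN$ consists of the classes that are not singletons. By \cite{FM}, its points are given by three distinct hyperplanes together with, for each such class, a configuration of distinct vectors in $q^\perp$ up to translation and scaling. Let $W'$ be the locus in this stratum where the three hyperplanes lie in a pencil. It has codimension at most $3+(n-2)$ in $W$, and all $n+1$ points of $Q$ are degenerate on it. So the part $Z'$ of $Z$ over $W'$ is a vector bundle of dimension at least $D$.

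At a general point of $Z'$, the collection $\gamma$ determines $w$. Indeed, $\gamma_l=\ker h_l$ for every $l$. For $l,l'$ in one class, their $n-2$ common points determine the direction of $h_{ll'}$. These directions determine a general configuration up to translation and scaling. Thus the image of $Z'$ in $V^{\cP}$ has dimension at least $D$. It misses $\Gamma_M$, because two of the hyperplanes coincide, so it is not contained in $V_M$.

On the other hand, the image of $Z$ lies in $V(\fa)$. For any $S$ and $l_0\in S$, the values at $w$ of $(h_l-h_{l_0})/\epsilon_S$ form a nontrivial solution of \eqref{eq:scene}. By Lemma~\ref{lem:compare}, \eqref{eq:LM} fails.
\end{proof}

\subsection{One point of high degree}

By Theorem~\ref{thm:A}, if $Q$ is a single point of degree at most $n-1$, then $I_M$ is generated in degrees at most $(n-1)(|\cL|-1)$. If that point has degree $3(n-1)$, there is no polynomial bound, even set-theoretically.

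\begin{theorem}\label{thm:exp}
For each $n\ge5$, there is a realizable $n$-paving matroid $M$ with one point of degree $3(n-1)$ and $3(n-1)(n-3)$ other points, all of degree two, such that every system of equations for $V_M$ contains a polynomial of degree at least $2^{n-2}$.
\end{theorem}

\begin{proof}
Take $n-1$ triples of hyperplanes, all through a point $p$. Give each pair inside a triple $n-3$ further common points. This defines $M$. The contraction $M/p$ is $(n-1)$-paving with all degrees equal to two, so it is realizable. Appending general last coordinates to a realization, and putting $\gamma_p=(0,\dots,0,1)$, realizes $M$.

Let $\gamma'$ assign vectors to the points other than $p$. Then $(0,\gamma')\in V_M$ if and only if $(v,\gamma')\in V_M$ for some $v\ne0$. One direction follows by scaling $v$. For the other, normalize $\gamma_p$ to length one along a sequence of realizations and pass to a subsequence. By Theorem~\ref{thm:all}, for $v\ne0$ the condition is equivalent to $(v,\gamma')\in V(\fa)$.

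We place $\gamma'$ in a hyperplane $H$. For each triple $\{l_0,l_1,l_2\}$, choose independent forms $\varphi,\psi,\alpha,\beta\in H^*$. Assign to the further points of $l_0\cap l_1$, $l_0\cap l_2$ and $l_1\cap l_2$ bases of
\[
\langle\varphi,\alpha\rangle^\perp,\qquad\langle\psi,\beta\rangle^\perp,\qquad\langle\varphi,\psi\rangle^\perp,
\]
respectively. The first two spaces span $H$, so the circuit polynomials vanish exactly when $v\in H$. Assume this, take $q\notin H$, and identify $q^\perp$ with $H^*$.

If $S$ is a triple, the solutions of \eqref{eq:scene} with $g_{l_0}=0$ are the pairs $g_{l_1}\in\CC\varphi$, $g_{l_2}\in\CC\psi$ vanishing at $v$. A nontrivial one exists exactly when $\varphi(v)\psi(v)=0$. No other $S$ imposes a condition. A pair gives at most $n-2$ equations in $n-1$ unknowns. If $S$ meets two triples, take $g_l=0$ on one triple, and a fixed nonzero form vanishing at $v$ on the rest.

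Let $y_0,\dots,y_{n-2}$ be coordinates on $H$, and choose the $n-1$ products $\varphi\psi$ to be
\[
y_i(y_i-y_0)\quad(1\le i\le n-2),\qquad\qquad\Bigl(\sum_{i\ge1}2^{i-1}y_i-sy_0\Bigr)y_0,
\]
where $s\in\CC$. The vectors of the last triple can be obtained from those for $s=0$ by the shear $y_1\mapsto y_1+sy_0$. So we may take $\gamma'=\gamma'(s)$ affine-linear in $s$. The products have a common zero $v\ne0$ exactly when $s\in\{0,1,\dots,2^{n-2}-1\}$. Hence the line $s\mapsto(0,\gamma'(s))$ meets $V_M$ in exactly $2^{n-2}$ points. Any system of equations for $V_M$ contains a polynomial that does not vanish identically on this line, and its degree is at least $2^{n-2}$.
\end{proof}

\end{document}
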